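\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Semiregular elements and planes of order three]{Semiregular elements in cubic vertex-transitive graphs and planes over the field of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20B25; Secondary 05E18}
\keywords{vertex-transitive, semiregular, cubic graph}

\begin{abstract}
Spiga disproved a conjecture of Cameron, Sheehan and Spiga by constructing arbitrarily large cubic vertex-transitive graphs whose semiregular automorphisms have order at most $6$. We give a short proof of this theorem, with the same optimal bound, using only linear algebra over the field with three elements.

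We also shorten the deduction, from the solution of the restricted Burnside problem, of Spiga's complementary result that the conjecture holds for Cayley graphs and for arc-transitive graphs.
\end{abstract}

\maketitle

\section{Introduction}

All groups below are finite, and all graphs are finite, simple and connected. A graph $\Gamma$ is \emph{cubic} if each vertex has three neighbours. It is \emph{vertex-transitive} or \emph{arc-transitive} if $\Aut(\Gamma)$ is transitive on the vertices or on the ordered pairs of adjacent vertices, respectively, and it is a \emph{Cayley graph} if some subgroup of $\Aut(\Gamma)$ is regular on the vertices.

A permutation group is \emph{semiregular} if its point stabilisers are trivial, and a permutation is \emph{semiregular} if it generates such a group. Automorphisms of a graph are always viewed as permutations of its vertices.

Maru\v{s}i\v{c} and Jordan asked in the 1980s whether every vertex-transitive graph with more than one vertex has a non-identity semiregular automorphism. Freedman and Lee~\cite{FL} have recently given counterexamples, but for cubic graphs the answer is positive, by a theorem of Maru\v{s}i\v{c} and Scapellato~\cite{MS}. Cameron, Sheehan and Spiga~\cite[Conjecture~2]{CSS} expected a quantitative form of that theorem.

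\begin{conjecture}\label{conj}
{\rm For some function $f:\mathbb{N}\to\mathbb{N}$ tending to infinity, every cubic vertex-transitive graph on $n$ vertices has a semiregular automorphism of order at least $f(n)$.}
\end{conjecture}

The main theorem of~\cite{Spiga} refutes this, by means of an infinite family of graphs with no semiregular automorphism of order greater than $6$. Our purpose is to prove it more simply, with a different family.

\begin{theorem}\label{neg}
For every power $k$ of $2$, there is a cubic vertex-transitive graph on $8k\cdot 9^k$ vertices in which every semiregular automorphism has order dividing $6$. In particular, Conjecture~\ref{conj} is false.
\end{theorem}

Barbieri, Grazian and Spiga~\cite{BGS} have shown that all sufficiently large cubic vertex-transitive graphs have a semiregular automorphism of order at least $6$, so the bound cannot be lowered. In contrast, the largest order of a semiregular \emph{subgroup} does tend to infinity~\cite{MSV}.

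The graphs of~\cite[Section~5]{Spiga} are coset graphs of an extraspecial $3$-group extended by a dihedral $2$-group. Most of the work there goes into showing that they have no further automorphisms. This involves the irreducibility of a module, primitive groups of affine type, a bound on the $3$-rank of $\GL_\ell(2)$ and a final case analysis. We keep three ideas from that proof: extending a group of exponent $3$ by a $2$-group, excluding semiregular elements of order $4$, and separating two kinds of edges by means of $6$-cycles. However, we replace the extraspecial group by a vector space and let the vertex stabilisers grow. A parallelogram argument then shows that all automorphisms are affine. The obstruction to semiregularity lies in a single plane $\mathbb{F}_3^2$: every permutation of its four lines through the origin is induced by a linear map, but no linear involution moves all four.

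Graphs of the same general shape have been studied before. Contracting a perfect matching in our examples gives $4$-valent graphs with an elementary abelian group of automorphisms whose quotient is a cycle, as in Gardiner and Praeger~\cite{GP} and Kuzman, Malni\v{c} and Poto\v{c}nik~\cite{KMP}. The reverse operation is the splitting of~\cite[Construction~11]{PSV}. No result from these papers is needed here.

Spiga also proved the following two positive results~\cite[Theorems~1.3 and~1.4]{Spiga}, and we include short proofs of them.

\begin{theorem}\label{pos}
Conjecture~\ref{conj} holds for the class of cubic graphs that are Cayley or arc-transitive.
\end{theorem}

\begin{theorem}\label{minimal}
For each $m\geq 1$ there is a function $f_m:\mathbb{N}\to\mathbb{N}$ tending to infinity with the following property. If $G$ is a vertex-transitive group of automorphisms of a cubic graph on $n$ vertices, and some minimal normal subgroup of $G$ has $m$ orbits on the vertices, then $G$ has a semiregular element of order at least $f_m(n)$.
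\end{theorem}

As in~\cite{Spiga}, these two results depend on the Classification of Finite Simple Groups and on the solution of the restricted Burnside problem. The saving comes from applying the latter to a single normal subgroup with few orbits, which removes the need to analyse factorisations of powers of simple groups.

\subsection{Structure of the paper}
Section~\ref{basic} contains two lemmas, from which Theorems~\ref{pos} and~\ref{minimal} are deduced in Section~\ref{proofs}. The whole proof of Theorem~\ref{neg} is in Section~\ref{construction}. It is independent of the other sections and may be read first.

\section{Some basic results}\label{basic}

The solution of the restricted Burnside problem~\cite{HH,Z1,Z2} states that, for all $d,e\geq 1$, there is a bound $R(d,e)$ on the order of a finite group that has exponent dividing $e$ and is generated by at most $d$ elements. We combine it with a standard connectedness argument, which is also used in~\cite[Section~4]{Spiga}. For the case $m=1$, see~\cite{BS}.

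\begin{lemma}\label{orbits}
Let $\Gamma$ be a cubic graph on $n$ vertices. If $M\leq\Aut(\Gamma)$ has exponent dividing $e$ and has $m$ orbits on the vertices, then $n\leq mR(3m,e)$.
\end{lemma}

\begin{proof}
Let $X$ be a set of representatives for the orbits of $M$. For each $\alpha\in X$ and each neighbour $\beta$ of $\alpha$, choose $g_{\alpha,\beta}\in M$ with $\beta\in g_{\alpha,\beta}X$. Let $H$ be generated by these $3m$ elements. For $h\in H$ and $\alpha\in X$, each neighbour $h\beta$ of $h\alpha$ lies in $hg_{\alpha,\beta}X\subseteq HX$. By connectedness $HX$ contains every vertex, and so $n\leq m|H|\leq mR(3m,e)$.
\end{proof}

The next lemma is a well-known consequence of the Classification. The argument is close to that of~\cite[Lemma~3.5]{Spiga}.

\begin{lemma}\label{simple}
For each $c$ there are, up to isomorphism, only finitely many simple groups whose order has no prime divisor greater than $c$.
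\end{lemma}

\begin{proof}
This is clear for cyclic, alternating and sporadic groups. Apart from finitely many exceptions, any other simple group is a central quotient of a perfect universal group $U$ of Lie type, over a field of order $q=p^a$ with $p$ prime. Its order has the same prime divisors as $|U|$, because a central Sylow subgroup of $U$ would be a direct factor. Suppose that these primes are at most $c$.

By the order formulae~\cite{ATLAS}, $|U|$ is divisible by $p$ and by $q^j-1$ for some $j\geq1$. If $U$ is classical with natural module of dimension $d$, we may take $j\geq d-2$. When $aj>6$, Zsigmondy's theorem~\cite{Zs} gives a prime modulo which $p$ has order $aj$. This prime divides $q^j-1$ and exceeds $aj$. Hence $p\leq c$ and $aj\leq\max\{6,c\}$, which bounds both $q$ and the rank of $U$.
\end{proof}

\section{Proof of Theorems~\ref{pos} and~\ref{minimal}}\label{proofs}

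Fix an integer $c\geq3$. Let $\Gamma$ be a cubic graph on $n$ vertices, and suppose that $G\leq\Aut(\Gamma)$ has no semiregular element of order greater than $c$. It suffices to bound $n$ in terms of $c$ for Theorem~\ref{pos}, and in terms of $c$ and $m$ for Theorem~\ref{minimal}.

If an automorphism of prime order $p\geq5$ fixed a vertex, then it would fix its three neighbours, and hence every vertex. So such automorphisms are semiregular, and no prime greater than $c$ divides $|G|$. A chief factor is a direct power of a simple group. Thus, by Lemma~\ref{simple}, all chief factors of $G$ have exponent dividing some integer $e$ depending only on $c$. Note also that all semiregular subgroups of $G$ have exponent dividing $c!$.

\begin{proof}[Proof of Theorem~\ref{minimal}]
A minimal normal subgroup is a chief factor, so Lemma~\ref{orbits} gives $n\leq mR(3m,e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
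Take $G=\Aut(\Gamma)$. If $\Gamma$ is a Cayley graph, then Lemma~\ref{orbits}, applied to a regular subgroup, gives $n\leq R(3,c!)$.

Suppose that $\Gamma$ is arc-transitive, so that $G$ is not semiregular. Let $M$ be minimal among the normal subgroups of $G$ that are not semiregular, and let $M/N$ be a chief factor of $G$. Then $N$ is semiregular, so the exponent of $M$ divides $c!\,e$.

Some non-identity element of $M$ fixes a vertex. By connectedness, it fixes some vertex $\alpha$ while moving a neighbour of $\alpha$. As $M_\alpha\unlhd G_\alpha$, the orbits of $M_\alpha$ on the three neighbours of $\alpha$ have equal size, and so there is only one. Since $M\unlhd G$, the same is true at every vertex. Therefore any two vertices joined by a walk of even length lie in the same $M$-orbit, and $M$ has $m\leq 2$ orbits. Lemma~\ref{orbits} gives $n\leq mR(3m,c!\,e)$.
\end{proof}

\section{Proof of Theorem~\ref{neg}}\label{construction}

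Let $k$ be a power of $2$ and let $W=P_0\oplus\cdots\oplus P_{k-1}$, where each $P_r$ is a $2$-dimensional vector space over $\mathbb{F}_3$. Each $P_r$ has exactly four $1$-dimensional subspaces, which we call \emph{lines}. Label these $4k$ lines as $L_i$, for $i\in\mathbb{Z}_{4k}$, so that the lines of $P_r$ are
$$L_r,\quad L_{r+k},\quad L_{r+2k},\quad L_{r+3k}.$$
Distinct lines meet in $0$, and any $4k-1$ of the lines span $W$.

Let $\Gamma$ have vertex set $W\times\mathbb{Z}_{4k}\times\{1,-1\}$, where the three neighbours of $(x,i,\varepsilon)$ are
\begin{equation}\label{edges}
(x,\,i+\varepsilon,\,-\varepsilon)\qquad\text{and}\qquad (x+u,\,i,\,-\varepsilon)\quad\text{for }0\neq u\in L_i.
\end{equation}
This relation is symmetric. The edges of the first kind form a perfect matching, and we call them \emph{links}. The other edges form disjoint $6$-cycles, one on each set $(x+L_i)\times\{i\}\times\{1,-1\}$, and we call these cycles \emph{hexagons}. The vertex opposite to $(x,i,\varepsilon)$ in its hexagon is $(x,i,-\varepsilon)$.

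The \emph{fibre} over $x\in W$ is the set of vertices with first coordinate $x$. By alternately following a link and passing to the opposite vertex of a hexagon, one runs through an entire fibre.

Let $G$ be the group of all maps
\begin{equation}\label{maps}
(x,i,\varepsilon)\longmapsto(\lambda x+b,\ \delta i+a,\ \delta\varepsilon),
\end{equation}
where $b\in W$, $a\in\mathbb{Z}_{4k}$, $\delta=\pm1$, and $\lambda\in\GL(W)$ satisfies $\lambda L_i=L_{\delta i+a}$ for all $i$. It is immediate from~\eqref{edges} that $G\leq\Aut(\Gamma)$.

\begin{lemma}\label{transitive}
The cubic graph $\Gamma$ has $8k\cdot9^k$ vertices and is connected, and $G$ is transitive on its vertices.
\end{lemma}

\begin{proof}
The count is clear. Each fibre lies in one component, and the fibres over $x$ and $x+u$ are joined by an edge whenever $0\neq u\in L_i$. As the lines span $W$, the graph is connected.

The group $\PGL_2(3)$ has order $24$ and acts faithfully on the four lines of $\mathbb{F}_3^2$. So every bijection from the lines of $P_r$ to the lines of $P_{r'}$ is induced by a linear isomorphism $P_r\to P_{r'}$. Since $i\mapsto\delta i+a$ permutes the residue classes modulo $k$, a suitable $\lambda$ exists for every $\delta$ and $a$. The map~\eqref{maps} then sends $(0,0,1)$ to the arbitrary vertex $(b,a,\delta)$.
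\end{proof}

\begin{lemma}\label{full}
$\Aut(\Gamma)=G$.
\end{lemma}

\begin{proof}
Suppose that some $6$-cycle contains a link. It contains at most three, because the links form a matching. Links change the second coordinate by $\pm1$, and the other edges do not change it. As $4k\geq4$, the cycle must contain exactly two links, of the form
$$\{(x,i,1),(x,i+1,-1)\}\quad\text{and}\quad\{(y,i,1),(y,i+1,-1)\},\qquad x\neq y.$$
The rest of the cycle consists of two paths inside hexagons, one with second coordinate $i$ and one with second coordinate $i+1$. Thus $x-y\in L_i\cap L_{i+1}=0$, a contradiction. So the links are precisely the edges lying in no $6$-cycle. Consequently every automorphism permutes the links and the hexagons, and hence also the fibres.

By Lemma~\ref{transitive}, it is enough to show that an automorphism $g$ fixing $(0,0,1)$ lies in $G$. By~\eqref{edges}, the last two coordinates of a neighbour of a vertex $\alpha$ are determined by those of $\alpha$ and by whether the edge is a link. So, if $g$ preserves the last two coordinates of $\alpha$, then it does the same for the neighbours of $\alpha$. By connectedness it does so for all vertices. Since $g$ permutes the fibres, we obtain
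$$g(x,i,\varepsilon)=(\varphi(x),i,\varepsilon)$$
for some permutation $\varphi$ of $W$ with $\varphi(0)=0$.

Put $d_u(x)=\varphi(x+u)-\varphi(x)$. For $u\in L_i$, we have $d_u(x)\in L_i$ for all $x$, because $g$ permutes the hexagons. If also $w\in L_j$ with $j\neq i$, then
$$d_u(x+w)-d_u(x)=d_w(x+u)-d_w(x)\in L_i\cap L_j=0.$$
These vectors $w$ span $W$, so $d_u$ is constant, with value $d_u(0)=\varphi(u)$. In other words, $\varphi(x+u)=\varphi(x)+\varphi(u)$ whenever $u$ lies on one of the lines. Hence $\varphi$ is linear. Finally $\varphi L_i=L_i$ for all $i$, and so $g\in G$.
\end{proof}

\begin{lemma}\label{six}
If $g\in G$ is semiregular, then $g^6=1$.
\end{lemma}

\begin{proof}
The element $g$ induces a permutation $i\mapsto\delta i+a$ of $\mathbb{Z}_{4k}$, whose order $s$ is a power of $2$. Then $h=g^s$ has the form $(x,i,\varepsilon)\mapsto(\lambda x+b,i,\varepsilon)$, where $\lambda$ acts as $\pm1$ on each line. So $\lambda^2=1$, the map $h^2$ is a translation, and $h^6=1$. But $h$ is semiregular and preserves the set $W\times\{0\}\times\{1\}$ of odd size, so it has odd order. Thus $g^{3s}=1$, and it remains to show that $s\leq2$.

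Suppose that $s\geq4$. Then $\delta=1$, and $g^{3s/2}$ is an involution inducing $i\mapsto i+2k$ on $\mathbb{Z}_{4k}$. Its linear part $\mu$ satisfies $\mu^2=1$ and $\mu L_i=L_{i+2k}$ for all $i$. Choose $0\neq u\in L_0$. Then $u+\mu u$ is a non-zero vector of $L_0\oplus L_{2k}=P_0$ fixed by $\mu$. It spans one of the lines $L_i$, and so $L_i=\mu L_i=L_{i+2k}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
By Lemma~\ref{transitive}, $\Gamma$ is a connected cubic vertex-transitive graph on $8k\cdot9^k$ vertices. By Lemmas~\ref{full} and~\ref{six}, all its semiregular automorphisms have order dividing $6$. A function $f$ as in Conjecture~\ref{conj} would therefore satisfy $f(8k\cdot9^k)\leq6$ for every power $k$ of $2$, and could not tend to infinity.
\end{proof}

\end{document}
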